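\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the 2413-balloon formula and of the\\
exponential growth of the M\"obius function of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marchant determined the principal M\"obius function of every
2413-balloon, and showed that the principal M\"obius function of the
permutation pattern poset grows at least exponentially. We derive both
results from one inclusion--exclusion identity over the four outer points
of a balloon. The proof uses only the defining recurrence of the M\"obius
function and treats all balloons at once. The same identity extends the
formula to intervals with an arbitrary lower endpoint.
\end{abstract}

\section{Introduction}

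All permutations in this paper are nonempty, and we identify a permutation
$\pi$ with its set of points $(i,\pi_i)$. An \emph{occurrence} of $\lambda$
in $\pi$ is a set of points of $\pi$ that is order-isomorphic to $\lambda$.
We write $\lambda\le\pi$ if there is one. Let $[P]$ be $1$ if the statement
$P$ is true, and $0$ otherwise. The \emph{principal M\"obius function}
$\mu(\pi)=\mu(1,\pi)$ is the unique function on permutations such that
\begin{equation}\label{eq:def}
  \sum_{\lambda\le\pi}\mu(\lambda)=[\pi=1]
  \qquad\text{for every }\pi .
\end{equation}
Thus $\mu(1)=1$, $\mu(12)=\mu(21)=-1$, and $\mu$ equals $1$ on each of
$132$, $213$, $231$, $312$. These are all the proper patterns of $2413$, so
$\mu(2413)=-3$.

If $\beta$ has length $m$, its \emph{2413-balloon} is
\[
  B\beta=(2,\ m+4,\ \beta_1+2,\ \dots,\ \beta_m+2,\ 1,\ m+3).
\]
We call permutations of this form \emph{balloons}. Put $\chi(\lambda)=1$ if
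$\lambda$ is a balloon or $\lambda=2413$, and $\chi(\lambda)=0$ otherwise.
We prove the main results of Marchant~\cite{M}, which are as follows.

\begin{theorem}[Marchant]\label{thm:formula}
For every permutation $\beta$,
\[
  \mu(B\beta)=\bigl(1+\chi(\beta)\bigr)\mu(\beta)+3[\beta=1]
  =\begin{cases}
     4           & \text{if }\beta=1,\\
     -6          & \text{if }\beta=2413,\\
     2\mu(\beta) & \text{if $\beta$ is a balloon},\\
     \mu(\beta)  & \text{otherwise}.
   \end{cases}
\]
\end{theorem}

An \emph{interval} of a permutation is a set of its points that is
contiguous in both position and value. A permutation is \emph{simple} if
it has no proper interval with more than one point.

\begin{theorem}[Marchant]\label{thm:growth}
For every $n\ge1$ there is a permutation $\pi$ of length $n$ with
\[
  |\mu(\pi)|\ge 2^{\lfloor n/4\rfloor-1}
\]
that contains no simple permutation other than $1$, $12$, $21$, $2413$ and
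$25314$.
\end{theorem}

\paragraph{Previous work.}
Burstein, Jel\'inek, Jel\'inkov\'a and Steingr\'imsson~\cite{BJJS} showed
that $|\mu|\le1$ on separable permutations. Smith~\cite{S} found a family
with quadratic growth, and Jel\'inek, Kantor, Kyn\v{c}l and
Tancer~\cite{JKKT} found one with growth of order $n^7$. To my knowledge,
Theorem~\ref{thm:growth} gives the best proved growth rate, and the only
previous proof of Theorems~\ref{thm:formula} and~\ref{thm:growth} is
Marchant's. It appears in~\cite{M} and in his thesis~\cite{Mthesis}, where
the method is also applied to more general balloons.

That proof starts from Philip Hall's theorem. It partitions the chains from
$1$ to $B\beta$ into three classes and cancels two of them by involutions,
defined through ``pivots'' and ``cores''. It evaluates the third class by
listing the ``proper reductions'' of $B\beta$ in four cases, according to
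the shape of $\beta$. It also uses results from~\cite{BJJS} and~\cite{S},
and separately computed values for the eleven symmetry classes of $\beta$
of length at most four.

\paragraph{What is new.}
The contribution of this paper is Lemma~\ref{lem:key} and the proof it
gives. We show that $\mu(B\beta)-\chi(\beta)\mu(\beta)-3[\beta=1]$, as a
function of $\beta$, satisfies the recurrence~\eqref{eq:def} and therefore
equals $\mu(\beta)$. This needs no chains, no case distinction on $\beta$,
no results from the literature, and no values of $\mu$ beyond those
computed above. Section~\ref{sec:proof} contains the whole proof.
Section~\ref{sec:general} extends Theorem~\ref{thm:formula} to all lower
endpoints; this extension also appears to be new.

Two ingredients have precedents. The permutations $\beta_S$ below, other
than $B\beta$ itself, are Marchant's reductions. Signed sums over
embeddings, cancelled by switching a single point, are used to study $\mu$
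in~\cite{JKKT} and~\cite{BJKM}, and the authors of~\cite{JKKT} trace this
device to Bj\"orner's work on words.

\section{The proof}\label{sec:proof}

The balloon $B\beta$ consists of a copy of $\beta$, its \emph{centre}, and
a \emph{frame} $F=\{\ell,b,r,t\}$ formed by its leftmost, bottom, rightmost
and top points.
\begin{center}
\begin{tikzpicture}[scale=0.5]
  \draw[gray] (0,0) rectangle (7,7);
  \draw[fill=gray!15] (2.5,2.5) rectangle (4.5,4.5);
  \node at (3.5,3.5) {$\beta$};
  \fill (1,2) circle (4pt) node[above] {$\ell$};
  \fill (2,6) circle (4pt) node[right] {$t$};
  \fill (5,1) circle (4pt) node[left]  {$b$};
  \fill (6,5) circle (4pt) node[below] {$r$};
\end{tikzpicture}
\end{center}
An anticlockwise quarter turn rotates the centre and permutes the frame
cyclically, $\ell\mapsto b\mapsto r\mapsto t\mapsto\ell$. In particular,
rotation preserves $\chi$, as well as containment.

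For $S\subseteq F$, let $\beta_S$ be the permutation formed by the centre
together with the points of $S$. Thus $\beta_\emptyset=\beta$ and
$\beta_F=B\beta$. A \emph{corner} of a permutation is a point that is first
or last, and also lowest or highest.

\begin{lemma}\label{lem:key}
For all permutations $\beta$ and $\lambda$,
\begin{equation}\label{eq:key}
  \sum_{S\subseteq F}(-1)^{|S|}\,[\lambda\le\beta_S]
  =\chi(\lambda)\bigl([\lambda\le B\beta]-[\lambda\le\beta]\bigr).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Suppose that $\lambda$ has a corner.} Then $\chi(\lambda)=0$.
Rotating $\lambda$ and $\beta$ together, we may assume that the first point
of $\lambda$ is its lowest. An occurrence of $\lambda$ that uses $b$ must
then begin at $b$, so it is $\{b\}$ or $\{b,r\}$. In either case, replacing
$b$ by any point of the centre gives another occurrence. Hence
$[\lambda\le\beta_S]=[\lambda\le\beta_{S\cup\{b\}}]$ for all $S$, and the
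terms on the left cancel in pairs.

\emph{Suppose that $\lambda$ has no corner.} An occurrence of $\lambda$
that uses $\ell$ also uses $b$, since otherwise $\ell$ would be its first
and lowest point. By rotation, using $b$ forces $r$, using $r$ forces $t$,
and using $t$ forces $\ell$. Therefore
\begin{equation}\label{eq:allnone}
  \text{every occurrence of $\lambda$ in $B\beta$ uses all of $F$ or none
  of $F$.}
\end{equation}
So $[\lambda\le\beta_S]=[\lambda\le\beta]$ for the fifteen sets $S\ne F$.
Their signs add up to $-1$, so the left side of~\eqref{eq:key} equals
$[\lambda\le B\beta]-[\lambda\le\beta]$. If this difference is nonzero,
then some occurrence uses all of $F$, and so $\chi(\lambda)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Clearly $\gamma\le\beta$ implies $B\gamma\le B\beta$. The converse also
holds: the centre of a balloon consists of the points with at least two
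points to their left and two to their right, so an occurrence of $B\gamma$
in $B\beta$ takes centre into centre. Hence the permutations
$\lambda\le B\beta$ with $\chi(\lambda)=1$ are exactly $2413$ and the
$B\gamma$ with $\gamma\le\beta$.

Multiply~\eqref{eq:key} by $\mu(\lambda)$ and sum over all $\lambda$.
By~\eqref{eq:def}, the left side becomes
$\sum_S(-1)^{|S|}[\beta_S=1]=[\beta=1]$. Thus
\begin{equation}\label{eq:sum}
  [\beta=1]=\mu(2413)+\sum_{\gamma\le\beta}\mu(B\gamma)
            -\sum_{\gamma\le\beta}\chi(\gamma)\mu(\gamma).
\end{equation}
Since $\mu(2413)=-3$ and $1\le\beta$, this says that the function
\[
  f(\gamma)=\mu(B\gamma)-\chi(\gamma)\mu(\gamma)-3[\gamma=1]
\]
satisfies $\sum_{\gamma\le\beta}f(\gamma)=[\beta=1]$ for every $\beta$.
This is the defining recurrence~\eqref{eq:def}, so $f=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
We use Marchant's examples. Write $n=4k+j$ with $k\ge0$ and $1\le j\le4$.
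Let $\pi=B^k\alpha$, where $\alpha$ is the permutation of length $j$ in the
table below. The values for $k\ge1$ follow from Theorem~\ref{thm:formula}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cccc}
  \alpha                   & 1       & 12       & 132     & 2413\\ \hline
  \mu(\pi)\text{ for }k=0  & 1       & -1       & 1       & -3\\
  \mu(\pi)\text{ for }k\ge1& 2^{k+1} & -2^{k-1} & 2^{k-1} & -3\cdot2^{k}\\
  \hline
  2^{\lfloor n/4\rfloor-1} & 2^{k-1} & 2^{k-1}  & 2^{k-1} & 2^{k}
\end{array}
\]
This proves the bound.

A simple permutation $\lambda$ of length at least three has no corner,
since the remaining points would form an interval. If such a $\lambda$ is
contained in $B\beta$ but not in $\beta$, then by~\eqref{eq:allnone} it is
$2413$ or a balloon. The centre of a balloon is an interval, so the only
simple balloon is $B1=25314$. The claim about simple patterns holds for
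$\alpha$, so it follows for $B^k\alpha$ by induction on $k$.
\end{proof}

\section{Arbitrary lower endpoints}\label{sec:general}

Lemma~\ref{lem:key} does not mention the M\"obius function, so it applies
equally well to the two-variable function $\mu(\sigma,\pi)$, which is
defined by $\sum_{\lambda\le\pi}\mu(\sigma,\lambda)=[\pi=\sigma]$.

\begin{theorem}\label{thm:general}
For all permutations $\sigma$ and $\beta$,
\[
  \mu(\sigma,B\beta)
  =\chi(\beta)\,\mu(\sigma,\beta)-[\beta=1]\,\mu(\sigma,2413)
   +\sum_{(\alpha,S)}(-1)^{|S|}\mu(\alpha,\beta),
\]
where the sum is over the pairs consisting of a permutation $\alpha$ and a
set $S\subseteq F$ with $\alpha_S=\sigma$.
\end{theorem}

\begin{proof}
Multiply~\eqref{eq:key} by $\mu(\sigma,\lambda)$ and sum over $\lambda$.
Exactly as in~\eqref{eq:sum}, the function
\[
  f(\gamma)=\mu(\sigma,B\gamma)-\chi(\gamma)\mu(\sigma,\gamma)
            +[\gamma=1]\,\mu(\sigma,2413)
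\]
satisfies $\sum_{\gamma\le\beta}f(\gamma)=g(\beta)$ for every $\beta$,
where $g(\beta)=\sum_{S\subseteq F}(-1)^{|S|}[\beta_S=\sigma]$. M\"obius
inversion gives
$f(\beta)=\sum_{\alpha\le\beta}g(\alpha)\mu(\alpha,\beta)$, which is the
claim.
\end{proof}

The sum has at most sixteen terms, because $S$ and $\sigma$ determine
$\alpha$. For $\sigma=1$ the only pair is $(1,\emptyset)$, and we recover
Theorem~\ref{thm:formula}. If $\sigma$ has no corner and $\chi(\sigma)=0$,
then by~\eqref{eq:allnone} the only pair is $(\sigma,\emptyset)$, and also
$\sigma\not\le2413$. So for every such $\sigma$ the doubling law holds with
no exceptional term:
\[
  \mu(\sigma,B\beta)=\bigl(1+\chi(\beta)\bigr)\,\mu(\sigma,\beta)
  \qquad\text{for all }\beta .
\]

\end{document}
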